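\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\syl}{\mathrm{Syl}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Character Tables Determine the Sylow Numbers\\ of Groups of Order $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A question of G. Navarro asks whether the character table of a finite group $G$ determines the order of the normalizer of a Sylow $p$-subgroup $P$. For $p$-solvable groups, Navarro and Rizo showed that it does if the $p$th power map is also given. We answer the question, without power maps, for all groups of order $p^aq^b$. More generally, for every prime $p$, we show that the character table of a solvable group decides whether $N_G(P)/P$ is supersolvable, and determines $|N_G(P)|$ when it is. The proof uses the Galois action on the table and the Brauer homomorphism to recognize the lines that $N_G(P)$ stabilizes in a chief factor.

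\vspace{0.25cm}
\noindent\textit{Mathematics Subject Classification:} 20C15, 20D20
\end{abstract}

\section{Introduction}

All groups in this article are finite. For a prime $p$, we write $\syl_p(G)$ for the set of Sylow $p$-subgroups of $G$ and $\nu_p(G)$ for their number. Since the character table of $G$ determines $|G|$, it determines $\nu_p(G)$ exactly when it determines $|N_G(P)|$ for $P\in\syl_p(G)$.

Problem 12 of R. Brauer's list \cite{Brauer} asks what the character table reveals about Sylow subgroups. One of the most basic questions of this kind is the following (see \cite{KK}, and \cite{Moreto} for a recent discussion).

\begin{question}[Navarro]\label{q:main}
If two groups $G$ and $\wt G$ have the same character table, is $\nu_p(G)=\nu_p(\wt G)$ for every prime $p$?
\end{question}

Several partial answers are known. For solvable $G$, Isaacs and Navarro \cite{IN} proved that the table determines the set of primes dividing $|N_G(P)|$. For $p$-solvable $G$, Navarro \cite{NavFusion} proved that it determines how many elements of $P$ lie in each class of $G$. Navarro and Rizo \cite{NR} then used a Brauer--Wielandt formula to compute $|N_G(P)|$, for $p$-solvable $G$, from the table \emph{together with the $p$th power map}. They obtained a positive answer to Question \ref{q:main} for such groups when $P$ is abelian or has exponent $p$. Kimmerle and K\"oster \cite{KK} answered the question for further classes, including metanilpotent groups and Frobenius groups.

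The power map is not determined by the table, as the two nonabelian groups of order $8$ show. The answers just mentioned therefore restrict either $P$ or the normal structure of $G$, and they do not cover the groups whose order has only two prime divisors. Our main result puts no condition on $p$, on $P$, or on the Fitting height of $G$.

\begin{theoremA}
Let $G$ be a solvable group and let $\wt G$ be a group with the same character table. Let $p$ be any prime, $P\in\syl_p(G)$, and $\wt P\in\syl_p(\wt G)$. If $N_G(P)/P$ is supersolvable, then so is $N_{\wt G}(\wt P)/\wt P$, and
\[|N_G(P)|=|N_{\wt G}(\wt P)|.\]
If $N_G(P)/P$ is nilpotent, then so is $N_{\wt G}(\wt P)/\wt P$.
\end{theoremA}

Nothing is assumed about $\wt G$ beyond its table, so the hypothesis on $N_G(P)/P$ can itself be read from the table. Theorem A settles Question \ref{q:main} for groups of order $p^aq^b$, among others.

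\begin{corollaryB}
\begin{enumerate}
\item The character table of a group of order $p^aq^b$, with $p$ and $q$ primes, determines all of its Sylow numbers.
\item If $G$ is solvable with supersolvable Hall $p'$-subgroups, then its character table determines $\nu_p(G)$.
\item If a $p$-group $P$ acts on a solvable $p'$-group $K$ and $C_K(P)$ is supersolvable, then the character table of $K\rtimes P$ determines $|C_K(P)|$.
\end{enumerate}
\end{corollaryB}

We do not answer Question \ref{q:main} for all groups, or for all solvable groups. Remark \ref{rem:limits} explains where supersolvability is needed.

As in \cite{NR}, the task is to find the order of $U=C_V(P)$ when $V$ is a minimal normal $q$-subgroup and $q\neq p$. The method of \cite{NR} computes $|U|$ from the fixed points of the cyclic subgroups of $P$, and this is where the power map enters. We study instead the orbits of $N_G(P)$ on $U$. The $q'$-parts of their lengths can be found from classes of elements of mixed order. Their $q$-parts cannot be found in this way, and we control them by an identity between orbit sums in characteristic $p$. The classification of finite simple groups is not used.

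Section \ref{sec:tables} collects what we need about groups with the same character table. Section \ref{sec:orbits} compares the orbits of the two Sylow normalizers on a minimal normal subgroup, its main result being Theorem \ref{thm:step}. Theorem A and Corollary B are deduced in Section \ref{sec:proof}.

\section{Groups with the Same Character Table}\label{sec:tables}

From now on, $G$ is solvable and $\wt G$ has the same character table as $G$. This means that we have fixed bijections between their conjugacy classes and between their irreducible characters which preserve all character values. We fix $P\in\syl_p(G)$ and $\wt P\in\syl_p(\wt G)$, and write $N=N_G(P)$ and $\wt N=N_{\wt G}(\wt P)$.

By \emph{coprime action} we refer to the following fact \cite[Corollary 3.28]{IsaacsFGT}. If a solvable group $D$ acts on a group $X$, and $Y$ is a $D$-invariant normal subgroup of $X$ of order prime to $|D|$, then $C_{X/Y}(D)=C_X(D)Y/Y$.

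\subsection{Corresponding Classes}

We record the standard information contained in the table.

\begin{lemma}\label{lem:table}
The bijection between the classes of $G$ and of $\wt G$ has the following properties.
\begin{enumerate}
\item It preserves class sizes and the structure constants for the multiplication of class sums.
\item It induces a bijection $M\mapsto\wt M$ between normal subgroups, preserving orders and inclusions. It also induces an identification of the tables of $G/M$ and $\wt G/\wt M$, compatible with taking images of classes.
\item It preserves the set of primes dividing the order of an element. If the classes of $g$ and $\wt g$ correspond, then so do the classes of their $q$-parts, for every prime $q$.
\item If $v$ and $\wt v$ have prime order $q$ and lie in corresponding classes, then so do $v^c$ and $\wt v^{\,c}$, for every integer $c$ prime to $q$.
\end{enumerate}
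\end{lemma}

\begin{proof}
For (1) and (2), see \cite[Chapters 2 and 3]{IsaacsCT}. The first statement of (3) is a theorem of G. Higman \cite[Theorem 8.21]{IsaacsCT}. For a prime $r$, two elements have conjugate $r'$-parts if and only if every irreducible character takes congruent values on them modulo a fixed prime ideal above $r$ \cite[Theorem 8.20]{IsaacsCT}. Together with Higman's theorem, this identifies the class of the $r'$-part of $g$. Removing the primes $r\neq q$ one at a time gives the second statement of (3).

For (4), let $\sigma\in\mathrm{Gal}(\Q(e^{2\pi i/q})/\Q)$ raise $q$th roots of unity to the power $c$. The columns of $v^c$ and $\wt v^{\,c}$ are both obtained by applying $\sigma$ to the common column of $v$ and $\wt v$.
\end{proof}

Fix a chief series $1=G_0<G_1<\cdots<G_n=G$. By a \emph{factor} we mean one of the groups $G_i/G_{i-1}$. By Lemma \ref{lem:table}(2), the $\wt G_i$ form a chief series of $\wt G$ whose factors have prime power order. Hence $\wt G$ is solvable, and each factor $A$ corresponds to an elementary abelian factor $\wt A$ of the same order.

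Let $g\in G$ have order prime to $p$. For a $p$-factor $R=G_i/G_{i-1}$, the image of $C_G(g)\cap G_i$ in $R$ is contained in $C_R(g)$. Multiplying over all $p$-factors, we obtain
\begin{equation}\label{eq:full}
|C_G(g)|_p\leq\prod_R|C_R(g)|.
\end{equation}

\begin{definition}
An element $g$ of order prime to $p$ is \emph{full} if equality holds in \eqref{eq:full}.
\end{definition}

\begin{lemma}\label{lem:full}
Classes of full elements of $G$ correspond to classes of full elements of $\wt G$.
\end{lemma}

\begin{proof}
For a $p$-factor $R=G_i/G_{i-1}$, coprime action gives
\[|C_R(g)|=|C_{G/G_{i-1}}(gG_{i-1})|\,/\,|C_{G/G_i}(gG_i)|.\]
By Lemma \ref{lem:table}, both sides of \eqref{eq:full} are therefore preserved, as is the condition that $g$ has order prime to $p$.
\end{proof}

\subsection{Sylow Normalizers Along a Chief Series}

For a subgroup $T\leq G$ and a factor $A=M/L$, we write $A_T=(T\cap M)L/L$.

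\begin{lemma}\label{lem:layers}
Let $P\leq T\leq G$ and let $A=M/L$ be a $p'$-factor. Then the image of $N_T(P)\cap M$ in $A$ is $A_T\cap C_A(P)$. Consequently,
\[|N_T(P):P|=\prod_A|A_T\cap C_A(P)|,\]
where $A$ runs over the $p'$-factors.
\end{lemma}

\begin{proof}
Since $[N_T(P)\cap M,P]\leq P\cap M\leq L$, the image is contained in $A_T\cap C_A(P)$. Conversely, an element of $A_T\cap C_A(P)$ lies in $N_{TL/L}(PL/L)$, which equals $N_T(P)L/L$ by the Frattini argument. It therefore has a preimage in $N_T(P)$, and this preimage lies in $M$. The formula follows because $P$ covers every $p$-factor.
\end{proof}

Taking $T=G$, we see that the subgroups $(N\cap G_i)P/P$ form a normal series of $N/P$. Apart from trivial ones, its quotients are the $N$-modules $C_A(P)$ for the $p'$-factors $A$. A \emph{flag} of $C_A(P)$ is a chain
\[1=Z_0<Z_1<\cdots<Z_d=C_A(P)\]
of $N$-invariant subgroups with quotients of prime order. Thus $N/P$ is supersolvable if and only if every $C_A(P)$ has a flag. In that case, the quotients in these flags are the chief factors of $N/P$.

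A class of $G/L$ contained in $A=M/L$ meets $C_A(P)$ if and only if its size is prime to $p$. The intersection is then a single $N$-orbit, by Burnside's fusion lemma \cite[Lemma 5.12]{IsaacsFGT} applied in $G/L$. Lemma \ref{lem:table} therefore yields a bijection
\[O\mapsto\wt O\]
from the $N$-orbits on $C_A(P)$ to the $\wt N$-orbits on $C_{\wt A}(\wt P)$. For an $N$-invariant subset $Z\subseteq C_A(P)$, let $\wt Z$ be the union of the orbits $\wt O$ with $O\subseteq Z$. At this point we do not know that $|\wt Z|=|Z|$, or that $\wt Z$ is a subgroup when $Z$ is.

\begin{definition}\label{def:matched}
A $p'$-factor $A$ is \emph{matched} if $C_A(P)$ has a flag $(Z_j)$ such that
\begin{enumerate}
\item each $\wt Z_j$ is a subgroup of order $|Z_j|$, and
\item for each $j\geq1$, the group of scalars induced by $N$ on $Z_j/Z_{j-1}$ equals the group of scalars induced by $\wt N$ on $\wt Z_j/\wt Z_{j-1}$.
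\end{enumerate}
\end{definition}

If $A$ is matched, then $(\wt Z_j)$ is a flag of $C_{\wt A}(\wt P)$, and $|C_A(P)|=|C_{\wt A}(\wt P)|$.

\section{Orbits on a Minimal Normal Subgroup}\label{sec:orbits}

\subsection{The Setting}

In this section we make the following two assumptions.
\begin{itemize}
\item The subgroup $V=G_1$ is a $q$-group for a prime $q\neq p$.
\item Every $p'$-factor other than $V$ is matched.
\end{itemize}
Put $U=C_V(P)$ and $\wt U=C_{\wt V}(\wt P)$. The group $\wt N$ acts on $\wt U$ through $\wt N/\wt P\wt U$. By the second assumption and the remarks after Lemma \ref{lem:layers}, this quotient is supersolvable.

\subsection{Orbit Lengths Away from $q$}

The next lemma detects part of the stabilizer in $N$ of an element of $U$.

\begin{lemma}\label{lem:meet}
Let $u\in U$ and $T=C_G(u)$. Let $A=M/L$ be an $r$-factor, where $r$ is a prime different from $p$ and $q$, and let $\mathcal K\subseteq A$ be a class of $G/L$. The following are equivalent.
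\begin{enumerate}
\item The class $\mathcal K$ meets $A_T\cap C_A(P)$.
\item There is a full $\{q,r\}$-element $g\in G$ such that $gL\in\mathcal K$ and the $q$-part of $g$ is conjugate to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $P\leq T$, that $u\in V\leq L$, and that $u$ acts trivially on every $p$-factor.

Suppose that $a\in\mathcal K\cap A_T\cap C_A(P)$. By Lemma \ref{lem:layers}, $a$ has a preimage $t\in N_T(P)$. Replacing $t$ by its $r$-part, we may assume that $t$ is an $r$-element. Then $g=ut$ has $q$-part $u$, and $gL=a$. The subgroups $P\cap G_i$ form a $t$-invariant normal series of $P$, whose nontrivial quotients are $t$-isomorphic to the $p$-factors $R$. By coprime action,
\[|C_P(t)|=\prod_R|C_R(t)|=\prod_R|C_R(g)|.\]
As $C_P(t)\leq C_G(g)$, the element $g$ is full.

Conversely, let $g$ be as in (2). After conjugating, we may assume that its $q$-part is $u$. Then $g\in T\cap M$ and $C_G(g)\leq T$. Since $g$ is full, $C_G(g)\cap G_i$ maps onto $C_R(g)$ for every $p$-factor $R=G_i/G_{i-1}$. Every $p$-factor above $L$ lies above $M$, and so is centralized by $g$. Hence $C_G(g)L/L$ has index prime to $p$ in $G/L$. It follows that $gL\in A_T$ is centralized by a Sylow $p$-subgroup of $TL/L$. Some $T$-conjugate of $gL$ is therefore centralized by $P$, and this conjugate lies in $\mathcal K\cap A_T\cap C_A(P)$.
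\end{proof}

\begin{proposition}\label{prop:lengths}
For every $N$-orbit $O$ on $U$, we have $|O|_{q'}=|\wt O|_{q'}$.
\end{proposition}

\begin{proof}
Choose $u\in O$ and $\wt u\in\wt O$, and put $T=C_G(u)$ and $\wt T=C_{\wt G}(\wt u)$. By Lemma \ref{lem:layers},
\[|O|_{q'}=|N:N_T(P)|_{q'}=\prod_A|C_A(P):A_T\cap C_A(P)|,\]
where $A$ runs over the factors of order prime to $pq$. The same formula holds in $\wt G$.

Let $A$ be one of these factors, say an $r$-group, with a flag $(Z_j)$ as in Definition \ref{def:matched}. Put $B=A_T\cap C_A(P)$ and $B^*=\wt A_{\wt T}\cap C_{\wt A}(\wt P)$. Since each $Z_j/Z_{j-1}$ has order $r$, we have $|B|=r^e$, where $e$ is the number of indices $j$ for which $B$ meets $Z_j\setminus Z_{j-1}$. The order of $B^*$ is obtained in the same way from the sets $\wt Z_j\setminus\wt Z_{j-1}$.

Condition (2) of Lemma \ref{lem:meet} is preserved by the bijection of classes, by Lemmas \ref{lem:table} and \ref{lem:full}. So $B$ meets an $N$-orbit on $C_A(P)$ if and only if $B^*$ meets the corresponding $\wt N$-orbit. Each $Z_j\setminus Z_{j-1}$ is a union of $N$-orbits, and hence $|B|=|B^*|$. Since also $|C_A(P)|=|C_{\wt A}(\wt P)|$, the result follows.
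\end{proof}

\subsection{Orbit Sums in Characteristic $p$}

For the rest of this section, we write $U$ and $\wt U$ additively and regard them as vector spaces over $\F_q$. By Lemma \ref{lem:table}(4),
\begin{equation}\label{eq:scalars}
\wt{cO}=c\,\wt O\qquad\text{for every orbit $O$ and every $c\in\F_q^\times$.}
\end{equation}

Let $k$ be an algebraically closed field of characteristic $p$. For a finite abelian group $W$, we denote the standard basis of the group algebra $k[W]$ by $\{[w]\mid w\in W\}$. If $\Omega\subseteq W$ has size prime to $p$, we put
\[a_\Omega=\frac1{|\Omega|}\sum_{w\in\Omega}[w].\]
The orbits of $N$ on $U$, and on quotients of $U$, have size prime to $p$, because $P$ acts trivially. The elements $a_O$ form a basis of the algebra $k[U]^N$ of $N$-invariants.

\begin{lemma}\label{lem:brauer}
The linear map $\Phi\colon k[U]^N\to k[\wt U]^{\wt N}$ given by $\Phi(a_O)=a_{\wt O}$ is an isomorphism of algebras. Moreover, $|O|\equiv|\wt O|\pmod p$ for every orbit $O$.
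\end{lemma}

\begin{proof}
This is the usual argument for the Brauer homomorphism. Let $O_1,O_2,O_3$ be orbits, and let $K_i$ be the class of $G$ with $K_i\cap U=O_i$. Then $O_i$ is the set of fixed points of $P$ on $K_i$, so $|O_i|\equiv|K_i|\pmod p$. For $w\in O_3$, the group $P$ acts on the set of pairs in $K_1\times K_2$ with sum $w$. Its fixed points are the pairs in $O_1\times O_2$ with sum $w$. Thus the structure constants of the orbit sums are congruent modulo $p$ to those of the class sums. The same holds in $\wt G$, and both statements follow from Lemma \ref{lem:table}(1).
\end{proof}

All of this information passes to suitable quotients.

\begin{corollary}\label{cor:quotient}
Let $Y$ be an $N$-submodule of $U$ such that $\wt Y$ is a subgroup of $\wt U$. Let $\pi\colon U\to U/Y$ and $\wt\pi\colon\wt U\to\wt U/\wt Y$ be the projections. Then $\pi(O)\mapsto\wt\pi(\wt O)$ is a well-defined bijection $\Omega\mapsto\wt\Omega$ from the $N$-orbits on $U/Y$ to the $\wt N$-orbits on $\wt U/\wt Y$. Further,
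\begin{enumerate}
\item $\wt{c\Omega}=c\,\wt\Omega$ for $c\in\F_q^\times$;
\item every polynomial relation over $k$ among the $a_\Omega$ also holds among the $a_{\wt\Omega}$;
\item $|\Omega|_{q'}=|\wt\Omega|_{q'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Extend $\pi$ and $\wt\pi$ to the group algebras. An element $x\in k[U]$ satisfies $\pi(x)=0$ if and only if $xa_Y=0$, and similarly for $\wt\pi$. Lemma \ref{lem:brauer} shows that $\Phi(a_Y)=a_{\wt Y}$. Hence, for $x\in k[U]^N$,
\[\pi(x)=0\quad\Longleftrightarrow\quad\wt\pi(\Phi(x))=0.\]
The fibers of $O\to\pi(O)$ all have the same size, so $\pi(a_O)=a_{\pi(O)}$. Taking $x=a_O-a_{O'}$, we find that $\pi(O)=\pi(O')$ if and only if $\wt\pi(\wt O)=\wt\pi(\wt{O'})$. This gives the bijection. Taking $x$ to be a polynomial in the $a_O$ gives (2), and (1) follows from \eqref{eq:scalars}.

If $\pi(O)=\Omega$, then $|\Omega|$ divides $|O|$. On the other hand, let $D$ be a Hall $q'$-subgroup of the stabilizer in $N$ of a point $u+Y\in\Omega$. By coprime action, $D$ fixes an element of the coset $u+Y$. The orbit $O$ of this element satisfies $|O|_{q'}\leq|N:D|_{q'}=|\Omega|_{q'}$. Therefore
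\[|\Omega|_{q'}=\min\{\,|O|_{q'}\mid\pi(O)=\Omega\,\}.\]
The same holds in $\wt G$, so (3) follows from Proposition \ref{prop:lengths}.
\end{proof}

\subsection{Recognizing Invariant Lines}

It remains to control the $q$-parts of the orbit lengths. The following lemma is modeled on the fact that every noncentral element of a nilpotent group is a zero of some irreducible character \cite{INW}.

\begin{lemma}\label{lem:zero}
Let a $q$-group $Q$ act linearly on a finite vector space $W$ over $\F_q$, and let $\Delta$ be an orbit with $|\Delta|>1$. Then there is a homomorphism $\lambda\colon W\to k^\times$ such that
\[\sum_{x\in\Delta}\lambda(cx)=0\qquad\text{for every }c\in\F_q^\times.\]
\end{lemma}

\begin{proof}
Choose a $Q$-submodule $X$ maximal such that the image of $\Delta$ in $W/X$ has more than one element. Let $X'/X$ be a minimal submodule of $W/X$. It has order $q$, since $Q$ is a $q$-group. By the choice of $X$, the image of $\Delta$ lies in a single coset of $X'/X$. Its size is a power of $q$ greater than $1$, so it is the whole coset.

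Since $p\neq q$, there is a homomorphism $\lambda\colon W\to k^\times$ that is trivial on $X$ and nontrivial on $X'$. For $c\in\F_q^\times$, the map $x\mapsto\lambda(cx)$ has the same two properties, so it sums to zero over each coset of $X'/X$. The result follows because the fibers of $\Delta$ over its image all have the same size.
\end{proof}

\begin{theorem}\label{thm:step}
Let $Y<Z$ be $N$-submodules of $U$ with $|Z:Y|=q$, and suppose that $\wt Y$ is a subgroup of $\wt U$. Then $\wt Z$ is a subgroup and $|\wt Z:\wt Y|=q$. Moreover, $N$ and $\wt N$ induce the same group of scalars on $Z/Y$ and $\wt Z/\wt Y$, respectively.
\end{theorem}

\begin{proof}
We use the notation of Corollary \ref{cor:quotient}. Let $S\leq\F_q^\times$ be the group of scalars induced by $N$ on $Z/Y$, and put $m=|S|$. Choose a nonzero $z\in Z/Y$. Its $N$-orbit is $\Omega=Sz$. By Corollary \ref{cor:quotient}, the orbit $\wt\Omega$ is stable under multiplication by $S$, and
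\[|\wt\Omega|=mq^b\qquad\text{for some }b\geq0.\]

(1) We first describe $\wt\Omega$. Let $W$ be its span in $\wt U/\wt Y$, and let $\Gamma$ be the group induced by $\wt N$ on $W$. Then $\Gamma$ is supersolvable, and it acts faithfully and transitively on $\wt\Omega$. A supersolvable group has a Sylow tower with the largest prime at the bottom \cite[VI.9.1]{Huppert}. In particular, $\Gamma$ has a normal Hall subgroup for the set of primes greater than $q$. The orbits of this subgroup on $\wt\Omega$ have a common length dividing $mq^b$. Since $m$ divides $q-1$, this length is $1$, and the subgroup is trivial. The Sylow tower now shows that $\Gamma$ has a normal Sylow $q$-subgroup $Q$.

The $q'$-group $\Gamma/Q$ permutes the $Q$-orbits on $\wt\Omega$ transitively. So there are exactly $m$ of them, each of length $q^b$. Fix $w\in\wt\Omega$, and let $\Delta$ be its $Q$-orbit. For $s\in S$, the set $s\Delta$ is again a $Q$-orbit on $\wt\Omega$. If $s\Delta=\Delta$, then $s$ is an eigenvalue of an element of $Q$, so $s=1$. Hence
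\begin{equation}\label{eq:union}
\wt\Omega=\bigsqcup_{s\in S}s\Delta.
\end{equation}

(2) Next we show that $b=0$. In $k[U/Y]$, we have
\[1+\sum_{c\in\F_q^\times}a_{c\Omega}=\sum_{x\in Z/Y}[x].\]
The right side is unchanged by multiplication by $a_\Omega$. By parts (1) and (2) of Corollary \ref{cor:quotient}, it follows that
\begin{equation}\label{eq:identity}
\bigl(a_{\wt\Omega}-1\bigr)\Bigl(1+\sum_{c\in\F_q^\times}a_{c\wt\Omega}\Bigr)=0
\end{equation}
in $k[W]$. Suppose that $b>0$. Take $\lambda$ as in Lemma \ref{lem:zero}, and extend it to an algebra homomorphism $k[W]\to k$. By \eqref{eq:union}, we have $\lambda(a_{c\wt\Omega})=0$ for every $c\in\F_q^\times$. Applying $\lambda$ to \eqref{eq:identity} gives $-1=0$, a contradiction.

(3) We now have $\wt\Omega=Sw$. So the line $\F_qw$ is $\wt N$-invariant, and $\wt N$ induces the group $S$ on it. The orbits contained in $Z/Y$ are $\{0\}$ and the $c\Omega$. They correspond to $\{0\}$ and the $c\wt\Omega$, whose union is $\F_qw$. By the definition of the bijection in Corollary \ref{cor:quotient}, $\wt Z$ is the full preimage of $\F_qw$ in $\wt U$. This proves the theorem.
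\end{proof}

\section{The Proof of Theorem A}\label{sec:proof}

We drop the assumptions of Section \ref{sec:orbits} and return to the setting of Section \ref{sec:tables}.

\begin{theorem}\label{thm:matched}
If $N/P$ is supersolvable, then every $p'$-factor is matched.
\end{theorem}

\begin{proof}
We use induction on the length $n$ of the chief series, the case $n=0$ being trivial. Put $V=G_1$. The groups $G/V$ and $\wt G/\wt V$ have the same character table. The normalizer of $PV/V$ in $G/V$ is $NV/V$, and $NV/PV$ is a quotient of $N/P$, so it is supersolvable. For a factor other than $V$, the fixed points, the orbits, and the bijection $O\mapsto\wt O$ are the same whether they are computed in $G$ or in $G/V$. By induction, every $p'$-factor other than $V$ is matched.

If $V$ is a $p$-group, there is nothing more to prove. Otherwise, the assumptions of Section \ref{sec:orbits} hold. Since $N/P$ is supersolvable, $C_V(P)$ has a flag $(Z_j)$, and $\wt Z_0$ is the trivial subgroup. Applying Theorem \ref{thm:step} to $Z_{j-1}<Z_j$ for $j=1,2,\dots$ in turn shows that $V$ is matched.
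\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm:matched}, for every $p'$-factor $A$, the group $C_{\wt A}(\wt P)$ has a flag and has the same order as $C_A(P)$. Hence $\wt N/\wt P$ is supersolvable, and Lemma \ref{lem:layers} gives
\[|N:P|=\prod_A|C_A(P)|=\prod_A|C_{\wt A}(\wt P)|=|\wt N:\wt P|.\]
As $|P|=|\wt P|$, we conclude that $|N|=|\wt N|$. If $N/P$ is nilpotent, then $N$ acts trivially on every quotient in every flag. By Definition \ref{def:matched}(2), the same is true of $\wt N$ and the corresponding flags. So $\wt N/\wt P$ has a central series.
\end{proof}

\begin{proof}[Proof of Corollary B]
By the Schur--Zassenhaus theorem, $N_G(P)/P$ is isomorphic to a $p'$-subgroup of $G$. If $G$ is solvable, this subgroup lies in a Hall $p'$-subgroup, so (2) follows from Theorem A. A group of order $p^aq^b$ is solvable by Burnside's theorem. Its Hall $p'$-subgroups and Hall $q'$-subgroups have prime power order, so (1) follows from (2). In (3), we have $N_{K\rtimes P}(P)=C_K(P)\times P$, and Theorem A applies directly.
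\end{proof}

\begin{remark}\label{rem:limits}
Supersolvability is used in two ways. In Proposition \ref{prop:lengths}, a flag allows us to recover the order of a subgroup from the set of orbits that it meets. In Theorem \ref{thm:step}, it supplies both the invariant line and the normal subgroup $Q$.

The information in Lemma \ref{lem:brauer} and \eqref{eq:scalars} would not suffice on its own. Take $p=2$, and let the group $D$ of nonzero squares in $\F_{27}$ act on $\F_{27}$ by multiplication. The orbits are $\{0\}$, $D$, and $-D$. Since $D$ is the Paley $(27,13,6)$ difference set, in characteristic $2$ we have $a_Da_{-D}=1$, and also $a_D^2=a_{2D}=a_{-D}$. These orbit sums therefore multiply exactly like those of the trivial action on $\F_3$, compatibly with the scalars. It is Proposition \ref{prop:lengths} that tells such actions apart.
\end{remark}

\end{document}
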